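# A direct proof of Milnor excision for motivic spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elmanto, Hoyois, Iwasa and Kelly proved that the ∞-category of motivic spectra satisfies Milnor excision. We give a short proof of their theorem, for arbitrary schemes, from the definition of SH, localization and projective base change. The proof splits a unit map by means of a Weil restriction. Its only computation is one substitution in a system of polynomial equations.

## 1. Introduction

A *Milnor square* is a cartesian square of schemes

$$
\begin{array}{ccc}
W & \xrightarrow{\ k\ } & Y\\
\downarrow & & \downarrow{\scriptstyle f}\\
Z & \xrightarrow{\ i\ } & X
\end{array}
$$

in which $f$ is affine, $i$ is a closed immersion, and $Y\sqcup_W Z\to X$ is an isomorphism. Put $l=fk$. The pushout is the relative spectrum of $f_*\mathcal O_Y\times_{l_*\mathcal O_W}i_*\mathcal O_Z$ [Fer, Théorème 5.1]. So over an affine open of $X$, the square is given by a ring map $A\to B$ that sends the ideal $I$ of $Z$ isomorphically onto an ideal of $B$.

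**Theorem 1** (Elmanto–Hoyois–Iwasa–Kelly [EHIK2, Theorem 1.1]). *For every Milnor square, the pullback functor*

$$
\lambda\colon \mathrm{SH}(X)\longrightarrow \mathrm{SH}(Y)\times_{\mathrm{SH}(W)}\mathrm{SH}(Z)
$$

*is an equivalence of ∞-categories.*

Taking mapping spectra shows that every cohomology theory represented by a motivic spectrum satisfies Milnor excision.

**Previous work.** Milnor excision was proved for homotopy K-theory by Weibel [Wei], for torsion étale cohomology by Bhatt and Mathew [BM], and for suitable torsion motivic spectra over a field in [EHIK1]. Versions for étale motives, which we do not treat, are in [EHIK2, §5] and [RT].

To our knowledge, the only previous proof of Theorem 1 is that of [EHIK2]. It has three stages.

1. It passes to compact objects and uses continuity and cdh descent to obtain a finitary cdh sheaf of ∞-categories.
2. It reduces to valuation rings by the main theorem of [EHIK1]. That theorem rests on the hypercompleteness of the cdh ∞-topos of a non-noetherian scheme of finite valuative dimension, which is proved using Riemann–Zariski spaces.
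3. It treats valuation rings using the full faithfulness of $\mathrm{SH}\to\mathrm{SH}_{\mathrm{cdh}}$ [Kha].

**What is new.** The theorem is not new, but the proof is. It uses none of the results in these three stages, and it involves no valuation rings, stalks, dimension theory or noetherian approximation. The facts about SH that it uses are listed in §2, and the earlier proof also depends on all of them.

By localization, Theorem 1 reduces to the following statement.

**Theorem 2.** *Let $A\to B$ be a ring map whose kernel and cokernel are killed by an element $a\in A$. Write $f\colon Y=\operatorname{Spec}B\to X=\operatorname{Spec}A$. If $E\in\mathrm{SH}(X)$ vanishes on $V(a)$, then the unit $\eta\colon E\to f_*f^*E$ is an equivalence.*

It is enough to find a section of $\eta$. We do this by evaluating $E$ on a Weil restriction $\overline T$ of each scheme $T$. The result is a motivic spectrum $G$ with a map $G\to E$. By construction $G$ does not distinguish $X$ from $Y$, and it agrees with $E$ where $a$ is invertible. These two properties give the section.

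**Sources of ideas.** The use of localization in §3 follows [EHIK2, §3]. Lemma 4(e) is an analogue of [EHIK2, Lemma 4.3], which concerns open immersions and is proved there using henselian valuation rings. Treating blow-ups as covers is Raynaud's point of view on rigid geometry [Ray]. The substitution in §4 is the one used in Tougeron's implicit function theorem [Tou]. Here it gives an explicit form of Gabber's observation [Gab] that whether a pair is henselian depends only on its ideal.

## 2. Standard facts

We write $E_S$ for the pullback of $E$ to a scheme $S$, and say that $E$ *vanishes on $S$* if $E_S=0$. The following facts come from the work of Morel–Voevodsky [MV] and Ayoub [Ayo]. For arbitrary base schemes see [Hoy, §2 and Appendix C].

**(F1) Definition.** Let $X$ be affine, and let $\mathrm{Sm}_X$ be the category of smooth, separated, finitely presented $X$-schemes. Then $\mathrm{SH}(X)$ is the ∞-category of *motivic spectra on* $\mathrm{Sm}_X$. These are sequences $(E_n)_{n\ge0}$ of $\mathbb A^1$-invariant Nisnevich sheaves of pointed spaces, with equivalences

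$$
E_n(T)\simeq \operatorname{fib}\bigl(E_{n+1}(T\times\mathbb P^1)\xrightarrow{\ \infty^*\ }E_{n+1}(T)\bigr) \tag{1}
$$

natural in $T$. Each $E\in\mathrm{SH}(X)$ extends to a motivic spectrum on all quasi-compact separated $X$-schemes, by

$$
E_n(S)=\operatorname{Map}_{\mathrm{SH}(S)}(\mathbf 1,\Sigma^n_{\mathbb P^1}E_S).
$$

For $f\colon Y\to X$ with $Y$ affine, the restriction of this extension to $\mathrm{Sm}_Y$ is $f^*E$. We have $(f_*F)_n(T)=F_n(T\times_XY)$, and the unit $E\to f_*f^*E$ is restriction along $T\times_XY\to T$.

**(F2) Locality and colimits.** SH satisfies Zariski descent. The functor $f_*$ commutes with restriction to open subschemes of the target. It preserves colimits if $f$ is a morphism of affine schemes.

**(F3) Localization.** Let $i\colon Z\to X$ be a closed immersion with open complement $j\colon U\to X$. Then $i_*$ and $j_!$ are fully faithful, and $j_!j^*E\to E\to i_*i^*E$ is a cofiber sequence. In particular, $i^*$ and $j^*$ together detect equivalences.

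**(F4) Projective base change.** If $\pi$ is projective, meaning a closed immersion into some $\mathbb P^d_S$ followed by the projection to $S$, then $\pi_*$ commutes with arbitrary base change.

We also use two facts about topologies. A *Nisnevich cover* of a quasi-compact separated scheme $T$ is a finite family of finitely presented étale maps $T_\alpha\to T$ that is jointly surjective on $K$-points for every field $K$.

**(T1)** Every Nisnevich cover has a *splitting sequence*: closed subschemes $\varnothing=Z_r\subset\dots\subset Z_0=T$ such that $\coprod T_\alpha\to T$ has a section over each $Z_{m-1}\setminus Z_m$ [BH, Lemma A.1].

**(T2)** A presheaf of spaces that satisfies descent for a pullback-stable class of sieves is a sheaf for the topology they generate [Hoy, Corollary C.2].

## 3. Two reductions

### Theorem 2 implies Theorem 1

Let $j\colon U\to X$ be the complement of $Z$. In the local description of a Milnor square, every $a\in I$ kills the kernel and cokernel of $A\to B$. Indeed, $I$ meets the kernel trivially, and $aB$ lies in the image of $I$. In particular, $f$ is an isomorphism over $U$.

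The functor $\lambda$ has the exact right adjoint

$$
\rho(F)=f_*F_Y\times_{l_*F_W}i_*F_Z,\qquad F=(F_Y,F_Z,F_W).
$$

By (F3) we have the following.

> (†) If $F_Y$ vanishes on $Y\setminus W$, then $F_Y\simeq k_*F_W$, so the projection $\rho(F)\to i_*F_Z$ is an equivalence.

It suffices to show that $\rho$ is conservative and that the unit $E\to\rho\lambda E$ is an equivalence.

Suppose $\rho(F)=0$. Restricting to $U$ shows that $F_Y$ vanishes on $Y\setminus W$. Then (†) gives $F_Z=0$, hence $F_W=0$ and $F_Y=0$. So $\rho$ is conservative.

For the unit, (F3) lets us assume that $E$ vanishes on $U$ or on $Z$. If $E$ vanishes on $U$, then (†) identifies the unit with the equivalence $E\to i_*i^*E$.

If $E$ vanishes on $Z$, the unit is $E\to f_*f^*E$. By (F2) we may assume $X=\operatorname{Spec}A$, and both sides then preserve colimits in $E$. The opens $D(a)$ with $a\in I$ cover $U$ and are closed under pairwise intersection. So $E=j_!j^*E$ is a colimit of extensions by zero from such opens. An extension by zero from $D(a)$ vanishes on $V(a)$, and Theorem 2 applies to it. ∎

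### Removing torsion

From now on we are in the setting of Theorem 2. Note that $A[1/a]=B[1/a]$. A *modification* is a projective morphism of $A$-schemes that becomes an isomorphism after inverting $a$.

**Lemma 3.** *If $\pi\colon\widetilde S\to S$ is a modification, then $E_S\to\pi_*E_{\widetilde S}$ is an equivalence.*

*Proof.* It is an equivalence over $D(a)$. Both sides vanish over $V(a)$, the right side by (F4). Apply (F3). ∎

Let $A_0\subset B_0$ be the images of $A$ and $B$ in $A[1/a]$, and let $f_0$ be the corresponding map of spectra. The closed immersions $u\colon\operatorname{Spec}A_0\to X$ and $\operatorname{Spec}B_0\to Y$ are modifications. So Lemma 3 identifies $\eta$ with the image under $u_*$ of the unit $u^*E\to f_{0*}f_0^*u^*E$. We may therefore assume that

$$
a\text{ is a nonzerodivisor in }A,\qquad A\subset B\subset a^{-1}A .
$$

## 4. Weil restriction

Let $\mathcal S$ be the category of quasi-compact separated $A$-schemes on whose structure sheaf $a$ is a nonzerodivisor. To make $\mathcal S$ essentially small, we require the coordinate rings of affine opens to have cardinality at most $\max(|A|,\aleph_0)$. Then $\mathcal S$ contains $\mathrm{Sm}_X$ and $\mathrm{Sm}_Y$. Since $S[1/a]$ is schematically dense in each $S\in\mathcal S$, and all objects are separated, we have:

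> (U) Two morphisms in $\mathcal S$ that agree after inverting $a$ are equal.

The category $\mathcal S$ has finite limits: take the limit in $A$-schemes and divide the structure sheaf by its $a$-power torsion. Pullbacks along flat morphisms are the usual ones.

Put $S'=S\times Y$, the product in $\mathcal S$. If $S=\operatorname{Spec}R$, then $S'=\operatorname{Spec}R'$, where $R'$ is the image of $R\otimes_AB$ in $R[1/a]$. Thus

$$
R\subset R'\subset a^{-1}R. \tag{2}
$$

For $T\in\mathcal S$, define a presheaf of sets on $\mathcal S$ by

$$
\overline T(S)=\operatorname{Hom}(S',T).
$$

The functor $T\mapsto\overline T$ preserves finite limits. The projections $S'\to S$ induce a natural map $\iota_T\colon T\to\overline T$.

Give $\mathcal S$ the topology generated by Nisnevich covers and modifications. From now on, *locally* refers to this topology.

**Lemma 4.** *Let $T\in\mathcal S$.*

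- (a) *The map $\overline{T'}\to\overline T$ is an isomorphism.*
- (b) *If $a$ is invertible on $T$, then $\iota_T$ is an isomorphism.*
- (c) *The identity of $\overline{\mathbb A^1}$ is $\mathbb A^1$-homotopic to the constant map $0$.*
- (d) *The map $\mathbb P^1\to\overline{\mathbb P^1}$ is injective and locally surjective.*
- (e) *If $\{T_\alpha\to T\}$ is a Nisnevich cover, then $\coprod\overline{T_\alpha}\to\overline T$ is locally surjective.*

*Proof.* (a) By (U), the projection is the only map $S'\to Y$. So $\overline Y$ is the final presheaf, and $\overline{T'}=\overline T\times\overline Y=\overline T$.

(b) If $\overline T(S)$ is empty, so is $T(S)$. Otherwise $a$ is invertible on $S'$. For every affine open $\operatorname{Spec}R\subset S$, (2) then gives $a^{-1}=a\cdot a^{-2}\in aR'\subset R$. Hence $S'=S$.

(c) The set $\overline{\mathbb A^1}(S)=\mathcal O(S')$ is an $\mathcal O(S)$-module. Scalar multiplication $\mathbb A^1\times\overline{\mathbb A^1}\to\overline{\mathbb A^1}$ is the required homotopy.

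(d) Injectivity follows from (U). Given $y\colon S'\to\mathbb P^1$, restrict it to $S'[1/a]=S[1/a]$. Let $\widetilde S\subset S\times\mathbb P^1$ be the schematic closure of the graph of this restriction. Then $\widetilde S\to S$ is a modification in $\mathcal S$. By (U), the projection $\widetilde S\to\mathbb P^1$ maps to the pullback of $y$ in $\overline{\mathbb P^1}(\widetilde S)$.

(e) Combining (d) with the two standard charts of $\mathbb P^1$ gives the following dichotomy, for $\operatorname{Spec}R\in\mathcal S$.

> (∗) If $y\in R'$, then locally on $\operatorname{Spec}R$, either $y\in R$ or $y$ is a unit of $R'$.

Both alternatives persist under further pullback, so we may apply (∗) to finitely many elements at once.

**Claim.** *Let $J\subset R'$ be an ideal, and let $C$ be an étale $R'$-algebra with an $R'$-algebra map $C\to R'/J$. Then locally on $\operatorname{Spec}R$, either $J=R'$ or $C$ has a section $C\to R'$.*

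Here passing from $R$ to $R_1$ replaces $J$ by $JR_1'$ and $C$ by $C\otimes_{R'}R_1'$.

*Proof of the claim.* Like every étale algebra, $C$ has a presentation

$$
C=R'[z_1,\dots,z_d]/(p_1,\dots,p_d)
$$

with Jacobian determinant invertible in $C$ [Sta, Tag 00U9]. After a translation, the given map to $R'/J$ is $z\mapsto0$. In terms of column vectors,

$$
p(z)=c+Mz+(\text{terms of degree}\ge2),
$$

where $c$ has entries in $J$ and the matrix $M$ is invertible modulo $J$. Choose a matrix $N$ over $R'$ with $MN\equiv1 \pmod J$.

Let $w$ be a $d\times d$ matrix of new variables, and substitute $z=Nwc$. Each term of degree at least $2$ becomes a linear combination of the entries of $c$ with coefficients in $JR'[w]$. The same holds for the entries of $(MN-1)wc$. Hence

$$
p(Nwc)=\bigl(1+w+h(w)\bigr)\,c, \tag{3}
$$

where $h(w)$ is a $d\times d$ matrix of polynomials whose coefficients $y_1,\dots,y_s$ all lie in $J$.

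Apply (∗) to the $y_\nu$. Where one of them is a unit of $R'$, we have $J=R'$. So we may assume that they all lie in $R$.

Then $1+w+h(w)=0$ is a system of $d^2$ equations in $d^2$ unknowns over $R$. Let $R_1$ be the $R$-algebra it defines, with its Jacobian determinant inverted. This algebra is étale over $R$. At a field-valued point where all $y_\nu$ vanish, the system reads $1+w=0$, so the point lifts to $R_1$. Thus

$$
R_1,\ R[1/y_1],\ \dots,\ R[1/y_s]
$$

form a Nisnevich cover of $R$. Over $R[1/y_\nu]$, the ideal $J$ becomes the unit ideal. Over $R_1$, equation (3) shows that $z=Nwc$ is a zero of $p$ with entries in $R_1'$, which gives a section. This proves the claim.

Now take a map $S'\to T$. We must lift it, locally on $S$, to some $T_\alpha$. We may assume $S=\operatorname{Spec}R$. Pulling the cover back to $S'$ and refining it, we may also assume $T=S'$ and $T_\alpha=\operatorname{Spec}C_\alpha$. Put $C=\prod C_\alpha$.

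We show that $C$ locally has a section, by induction on the length $r$ of a splitting sequence (T1). If $r=0$, then $R'=0$ and there is nothing to prove. Otherwise apply the claim to the ideal $J$ of $Z_{r-1}$. Locally, either $C$ has a section, or $Z_{r-1}$ becomes empty and the splitting sequence becomes shorter.

Finally, a section $\prod C_\alpha\to R'$ gives orthogonal idempotents $e_\alpha\in R'$ with sum $1$. An idempotent unit equals $1$, so by (∗) all the $e_\alpha$ locally lie in $R$. The opens $D(e_\alpha)$ then cover $S$, and over $D(e_\alpha)$ the section factors through $C_\alpha$. ∎

## 5. Proof of Theorem 2

**Step 1: extend $E$ to presheaves.** Regard $E$ as a motivic spectrum on $\mathcal S$, as in (F1).

Modifications in $\mathcal S$ are stable under pullback, and they are monomorphisms by (U). So descent for a modification $\widetilde S\to S$ just says that $E_n(S)\to E_n(\widetilde S)$ is an equivalence, which holds by Lemma 3. By (T2), each $E_n$ is a sheaf on $\mathcal S$.

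For a presheaf $P$ on $\mathcal S$, put

$$
E_n(P)=\operatorname{Map}(P,E_n)=\lim_{S\to P}E_n(S).
$$

This functor takes colimits of presheaves of spaces to limits. Hence $\mathbb A^1$-invariance and the equivalences (1) extend from schemes to all presheaves. Moreover, $E_n$ inverts every injective, locally surjective map of presheaves of sets, because the pullback of such a map to any representable is a covering sieve.

**Step 2: construct $G$.** For $T\in\mathcal S$, define

$$
G_n(T)=E_n(\overline T).
$$

We check that this is a motivic spectrum on $\mathcal S$.

*Nisnevich descent.* Let $\{T_\alpha\to T\}$ be a Nisnevich cover, and let $P\subset\overline T$ be the image of $\coprod\overline{T_\alpha}\to\overline T$. Then $P$ is the colimit of the Čech nerve of this map. Since $T\mapsto\overline T$ preserves fibre products, the limit of $G_n$ over the Čech nerve of the cover is $E_n(P)$. By Lemma 4(e), this is $E_n(\overline T)=G_n(T)$.

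*$\mathbb A^1$-invariance.* By Lemma 4(c), the projection $\overline{T\times\mathbb A^1}=\overline T\times\overline{\mathbb A^1}\to\overline T$ is an $\mathbb A^1$-homotopy equivalence. So $E_n$ inverts it.

*The equivalences* (1). By Lemma 4(d), the natural map $\overline T\times\mathbb P^1\to\overline{T\times\mathbb P^1}$ is injective and locally surjective. It also respects the sections at $\infty$. It therefore induces natural equivalences

$$
\operatorname{fib}\bigl(G_{n+1}(T\times\mathbb P^1)\to G_{n+1}(T)\bigr)
\xrightarrow{\ \sim\ }
\operatorname{fib}\bigl(E_{n+1}(\overline T\times\mathbb P^1)\to E_{n+1}(\overline T)\bigr)
\simeq G_n(T).
$$

Restriction along $\iota_T$ gives maps $G_n\to E_n$. They are compatible with these equivalences, because $\iota_{T\times\mathbb P^1}$ is the composite

$$
T\times\mathbb P^1\to\overline T\times\mathbb P^1\to\overline{T\times\mathbb P^1}.
$$

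So they form a map $\gamma\colon G\to E$ of motivic spectra on $\mathcal S$.

**Step 3: split the unit.** Restricting $\gamma$ to $\mathrm{Sm}_X$ and to $\mathrm{Sm}_Y$ gives maps

$$
\gamma^X\colon G^X\to E\ \text{ in }\mathrm{SH}(X),\qquad \gamma^Y\colon G^Y\to f^*E\ \text{ in }\mathrm{SH}(Y).
$$

For $T\in\mathrm{Sm}_X$ we have $T'=T\times_XY$, by flatness. Restriction along $T'\to T$ thus gives a commutative square in $\mathrm{SH}(X)$:

$$
\begin{array}{ccc}
G^X & \xrightarrow{\ \sim\ } & f_*G^Y\\
{\scriptstyle\gamma^X}\downarrow\ \  & & \ \ \downarrow{\scriptstyle f_*\gamma^Y}\\
E & \xrightarrow{\ \eta\ } & f_*f^*E .
\end{array}
$$

The top map is an equivalence by Lemma 4(a).

Let $v\colon Y[1/a]\to Y$ be the inclusion. By Lemma 4(b), $v^*\gamma^Y$ is an equivalence. Since $f^*E$ vanishes on $V(a)$, (F3) gives $v_!v^*f^*E\simeq f^*E$. Hence the composite

$$
v_!v^*G^Y\longrightarrow G^Y\xrightarrow{\ \gamma^Y\ }f^*E
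$$

is an equivalence, and $\gamma^Y$ has a section. By the square, $\eta$ has a section.

Thus $f_*f^*E$ is a retract of $E$, so it too vanishes on $V(a)$. Over $D(a)$ the morphism $f$ is an isomorphism, so $\eta$ is an equivalence there. By (F3), $\eta$ is an equivalence. This proves Theorem 2, and hence Theorem 1. ∎
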